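\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\CO}{CO}
\DeclareMathOperator{\LO}{LO}

\title{Density of isolated orders and the topology of spaces of orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to homeomorphism, the space $\CO(G)$ of circular orders on every finitely generated, circularly orderable, virtually free group $G$ that is not virtually cyclic. If the first Betti number of $G$ is odd, it is a Cantor set. If it is even, the isolated orders are dense and the other orders form a Cantor set. This is new already for free groups of even rank, where Mann and Rivas found infinitely many isolated orders.

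As an application, we show that isolated left orders are dense in the space of left orders on the braid group $B_3$. We also answer a question of Mann and Rivas, by realizing every compact, metrizable, totally disconnected space as an open and closed set of orders on a finitely generated group.
\end{abstract}

\section{Introduction}

Let $G$ be a countable group. The left-invariant circular orders on $G$ form a compact, metrizable, totally disconnected space $\CO(G)$, which contains the space $\LO(G)$ of left orders. An order is an isolated point when finitely many of its values determine all the others. Mann and Rivas \cite{MR} proved that this happens exactly when the associated action on the circle is rigid in a strong sense. They deduced that the free group $F_{2n}$ has infinitely many conjugacy classes of isolated circular orders, contrary to a conjecture of Baik and Samperton \cite{BS}.

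Later work has concentrated on the existence of isolated orders. Malicet, Mann, Rivas and Triestino \cite{MMRT} showed that free groups of odd rank have none. Matsumoto \cite{Mat1,Mat2} constructed infinite families of isolated circular orders on $\PSL(2,\Z)$ and of isolated left orders on $B_3$. Jibiki and Maruyama \cite{JM} extended this to the free products $F_{2n}*\Z/m_1*\dots*\Z/m_k$ and certain central extensions of them.

These results leave the topology of $\CO(F_2)$ undetermined, since they do not say where the isolated orders accumulate, or what is left when they are removed. Our aim is to settle both points for all virtually free groups at once.

\subsection*{Statement of results.}

Write $b_1(G)=\dim H_1(G;\Q)$. Let $\mathcal P$ be the union of the middle-thirds Cantor set with the midpoints of its bounded complementary intervals. By a theorem of Pe\l czy\'nski \cite{Pel}, $\mathcal P$ is the only compact, metrizable, totally disconnected space whose isolated points are dense and whose non-isolated points form a Cantor set.

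\begin{theorem}\label{main}
Let $G$ be a finitely generated virtually free group that admits a circular order and is not virtually cyclic.
\begin{enumerate}[nosep,label=\roman*)]
\item If $b_1(G)$ is odd, then $\CO(G)$ is a Cantor set.
\item If $b_1(G)$ is even, then the isolated orders are dense in $\CO(G)$ and the non-isolated orders form a Cantor set. Thus $\CO(G)$ is homeomorphic to $\mathcal P$.
\end{enumerate}
\end{theorem}

In particular, \emph{every} circular order on $F_{2n}$ is a limit of isolated ones. This strengthens \cite[Theorem 1.4]{MR}: the rotation number of a generator is a continuous, conjugation-invariant function on $\CO(F_{2n})$ with infinitely many values, so a dense set meets infinitely many conjugacy classes. Virtually cyclic groups must be excluded, as $\Z/2*\Z/2$ has just four circular orders \cite{CMR}.

\paragraph{Left orders and braid groups.}
Passing to central extensions gives the following.

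\begin{corollary}\label{left}
Let $G$ be as in Theorem \ref{main}, and let $\hat G$ be a central extension of $G$ by an infinite cyclic group $\langle z\rangle$. Consider the open set of left orders on $\hat G$ for which $\langle z\rangle$ is cofinal.
\begin{enumerate}[nosep,label=\roman*)]
\item Isolated orders are dense in this set if $b_1(G)$ is even, and absent from it if $b_1(G)$ is odd. Each of them has a positive cone that is finitely generated as a semigroup.
\item If $b_1(G)=0$ and $\hat G$ is left-orderable, then $\LO(\hat G)$ is homeomorphic to $\mathcal P$. This applies to $B_3$ and to the group of every nontrivial torus knot.
\end{enumerate}
\end{corollary}

The existence of one finitely generated positive cone on $F_{2n}\times\Z$ was recently proved by Su \cite{Su}.

\paragraph{Derived sets.}
Mann and Rivas asked whether the set of non-isolated points of $\CO(G)$ can be neither empty nor a Cantor set, and noted that no such example was known for $\LO(G)$ either \cite[Question 6.2]{MR}; see also \cite{CR}. Theorem \ref{main} rules this out for the groups it covers. In general, however, there is no local restriction at all.

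\begin{theorem}\label{universal}
Let $Y$ be a nonempty, compact, metrizable, totally disconnected space. There is a finitely generated group $\Gamma$ and a subset of $\LO(\Gamma)$, homeomorphic to $Y$, that is open and closed in $\CO(\Gamma)$.
\end{theorem}

Taking for $Y$ a convergent sequence with its limit answers the question positively, for both spaces. Taking $Y=\omega^\alpha+1$ shows that every countable ordinal $\alpha$ is the Cantor--Bendixson rank of some left order on a finitely generated group. For spaces of \emph{bi-invariant} orders, large finite ranks were obtained by Kazmi \cite{Kazmi}.

\paragraph{Methods.}
We work with ping-pong domains indexed by the edges of a Bass--Serre tree, in the spirit of the ping-pong partitions of \cite{AAMMT}. Proposition \ref{criterion} extends the description of isolated orders on free groups in \cite[Theorem 1.5]{MR}, and Lemma \ref{pinch} adapts the perturbation used there. The parity count of Lemma \ref{parity} is a version of the Euler characteristic argument of \cite{MMRT}. The main new ingredient is a surgery, in \S\ref{surgery sec}, which merges three orbits of gaps into one without changing the order on a given finite set.

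\section{Background material}

We fix terminology and recall two standard constructions; see \cite{Calegari,MR} for details.

A \emph{circular order} on a group $G$ is a left-invariant cocycle $c:G^3\to\{0,\pm1\}$ that vanishes exactly on triples with a repeated entry. The space $\CO(G)$ has the topology of pointwise convergence. A left order gives a circular order $c$, and is recovered from it because $g>\id$ if and only if $c(\id,g,g^2)=1$.

For $x\ne y$ put $(x,y)=\{w:c(x,w,y)=1\}$ and $[x,y]=(x,y)\cup\{x,y\}$; also put $[x,x]=\{x\}$. A \emph{cut} is a linear order on the set $G$, not necessarily invariant, that induces $c$. We picture it as a position on the circle, with its final segments immediately to the left and its initial segments immediately to the right. An \emph{arc} is a nonempty set that is convex for some cut. A proper arc has a canonical linear order. A subgroup $L$ is \emph{convex} if it is a proper arc, or if $L=G$ and $c$ is a left order. In both cases $L$ inherits a left order.

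\paragraph{Realization and completion.}
Every circular order on a countable group is induced by the orbit of a point with trivial stabilizer under an action on $S^1$, its \emph{dynamical realization}. Conversely, let $G$ act on $S^1$ preserving orientation, and let the stabilizer $L$ of a point $p$ be left-ordered. Replacing each point $gp$ by the coset $gL$, ordered as $L$ is, gives a circular order in which $L$ is convex. We call it a \emph{completion} \cite[Lemma 3.13]{MR}. Different left orders on $L$ give different completions.

\begin{convention}
From here to the end of \S\ref{LO sec}, $G$ is a group as in Theorem \ref{main}.
\end{convention}

\paragraph{The tree.}
By \cite{KPS}, $G$ acts on a locally finite tree without inversions, with finite stabilizers and finite quotient. We may assume that no vertex has valence one. Fix a vertex $v_0$, attach for each $g\in G$ a new vertex named $g$ to $gv_0$, and then subdivide every edge. Call the resulting tree $T$, and its metric $d$.

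The \emph{leaves} of $T$ are exactly the elements of $G$. Distances between leaves are even, and no element of $G$ takes a vertex to an adjacent vertex. We use the following standard facts. The graph $T/G$ has first Betti number $b_1(G)$. Finite subgroups fix vertices, and torsion-free subgroups are free. The stabilizer of an end of $T$ is virtually cyclic.

An oriented edge $e$ has origin $o(e)$, terminus $t(e)$ and reverse $\bar e$. Let $H(e)$ be the set of leaves on the side of $e$ containing $t(e)$. Then $G=H(e)\sqcup H(\bar e)$, and both sets are nonempty. We say that $f$ \emph{follows} $e$ if $o(f)=t(e)$ and $f\neq\bar e$.

\paragraph{Bundles and regluing.}
It is convenient to describe an action on the circle in a way that can be changed one edge at a time.

\begin{definition}
A \emph{bundle} consists of:
\begin{enumerate}[nosep,label=\roman*)]
\item an oriented circle $S_v$ for each vertex $v$, and an orientation-preserving action of $G$ on $\bigsqcup S_v$ with $gS_v=S_{gv}$, such that the stabilizer $G_v$ acts freely on $S_v$;
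\item an equivariant family of orientation-preserving homeomorphisms $\tau_e:S_{o(e)}\to S_{t(e)}$ with $\tau_{\bar e}=\tau_e^{-1}$;
\item an equivariant choice of a point $p_g\in S_g$ for each leaf $g$.
\end{enumerate}
\end{definition}

Since $T$ is a tree, the maps $\tau_e$ identify all the $S_v$ with a single circle $S$, on which $G$ acts. We call $p_g=gp_{\id}$ the \emph{position} of the leaf $g$, and often write just $g$ for it. If the positions are distinct, the bundle \emph{induces} a circular order. In any case the stabilizer of $p_{\id}$ is torsion-free, hence free, so completions exist. Every circular order is induced by a bundle: use its dynamical realization, with $S_v=S^1$ and $\tau_e=\id$.

Fix $R$. Let $X_v$ be the set of leaves within distance $R$ of $v$, and let $X_e=X_{o(e)}\cap X_{t(e)}$. We always take $R$ so large that every $X_e$ meets both $H(e)$ and $H(\bar e)$. The sets
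\[U_R(c)=\{c'\in\CO(G): c'=c\text{ on every }X_v\}\]
form a basis of open neighborhoods of $c$.

In a bundle inducing $c$, the points of $X_e$ are the \emph{pins} of $e$, and the components of $S\setminus X_e$ are the \emph{sectors} of $e$. The group acts freely on pairs $(e,J)$ with $J$ a sector of $e$. So we may replace $\tau_e|_J$ by any orientation-preserving homeomorphism $J\to\tau_e(J)$, and extend the change equivariantly. We call this \emph{regluing}.

A leaf in $X_v$ is a pin of every edge on its path to $v$. Hence regluing does not move the points of $X_v$ in $S_v$, and \emph{all completions of a reglued bundle lie in $U_R(c)$}.

\section{A combinatorial portrait of isolated orders}

In this section we characterize the isolated orders, and show that the others form a Cantor set.

\subsection{Orders of finite type}

\begin{definition}
A circular order has \emph{finite type} if each $H(e)$ is a finite union of arcs. The maximal arcs in $H(e)$ are then called the \emph{blocks} of $H(e)$.
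\end{definition}

The blocks of $H(e)$ and $H(\bar e)$ alternate around the circle. Let $\gamma$ be a cut for an order of finite type. If there is a leaf immediately to the left of $\gamma$, call it $\gamma^-$. Otherwise the final segments of $\gamma$ are infinite and, for each edge, the small ones lie on one side of it. They therefore converge to an end of $T$, which we call $\gamma^-$. Define $\gamma^+$ in the same way on the right. Then $\gamma$ lies between a block of $H(e)$ and a block of $H(\bar e)$ exactly when $e$ separates $\gamma^-$ from $\gamma^+$.

\begin{lemma}\label{finite type}
Let $c$ have finite type.
\begin{enumerate}[nosep,label=\roman*)]
\item There is $u\in G$ such that $gu$ is the immediate successor of $g$, for every $g$.
\item The subgroup $\langle u\rangle$ is the only nontrivial convex subgroup.
\item No two cosets of $\langle u\rangle$ are adjacent.
\end{enumerate}
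\end{lemma}

\begin{proof}
i) Let $\gamma$ be the cut with $\gamma^-=\id$. If $\gamma^+$ were an end, $\id$ would be the last element of a block of $H(e)$ for infinitely many $e$. This is impossible, because $G$ acts freely on leaves and has finitely many orbits of pairs consisting of an edge $e$ and a block of $H(e)$. So $u=\gamma^+$ is a leaf, and the claim follows by invariance.

ii) The powers of $u$ form a run of consecutive elements and $G$ is not cyclic, so $\langle u\rangle$ is infinite and convex. Any nontrivial convex subgroup $L$ has no last element and preserves the cut $\gamma$ at its right end. So it fixes the end $\gamma^-$. Being torsion-free, $L$ is infinite cyclic, and $u$ is its least positive element.

iii) Put $L=\langle u\rangle$, and suppose that $gL$ immediately follows $L$. Then $g^{-1}L$ immediately precedes $L$, and $L$ fixes both cosets, so $g$ normalizes $L$. The solvable subgroup $\bigcup_k g^kL$ is a run of consecutive cosets. It is not $G$, so it is convex, contrary to ii).
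\end{proof}

By i), a cut is either a \emph{jump}, lying between some $g$ and $gu$, or both of $\gamma^\pm$ are ends. A \emph{defect} is a cut for which $\gamma^-$ and $\gamma^+$ are distinct ends. Every defect bounds a block, so the number $\delta(c)$ of $G$-orbits of defects is finite. We have $\delta(c)=0$ exactly when all blocks are closed intervals.

\subsection{Isolated orders}

Now let $c$ be arbitrary. Let $(x,y)$ be an ordered pair of distinct leaves, and let the vertex $m$ be the midpoint of the geodesic joining them. The pair is \emph{critical} if no leaf in the interval $(x,y)$ is closer to $m$ than $x$ and $y$ are.

\begin{lemma}[Pinching]\label{pinch}
If $(x,y)$ is critical and $d(x,y)>2R$, there is a bundle with $p_x=p_y$ all of whose completions lie in $U_R(c)$.
\end{lemma}

\begin{proof}
Write $d(x,y)=2r$. We may increase $R$ to $r-1$. Let $e$ and $f$ be the edges from $m$ toward $x$ and $y$. Then $x\in X_{t(e)}$ and $y\in X_{t(f)}$.

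In a bundle inducing $c$, the interval $[x,y]$ lies in a component $J$ of $S_m\setminus X_m$, and so in a sector of $e$. Choose an orientation-preserving homeomorphism $h$ of $J$ with $h(x)=y$, and reglue by replacing $\tau_e$ with $\tau_eh^{-1}$ on $J$.

The positions of $x$ in $S_{t(e)}$ and of $y$ in $S_{t(f)}$ are unchanged, and $x$ now arrives in $S_m$ at $h(x)$. The map $\tau_f$ has changed only if $f=ge$ for some nontrivial $g\in G_m$, and then only on translates $gJ$ that are disjoint from $J$. So $y$ arrives at its old position, which is $h(x)$.
\end{proof}

\begin{proposition}[Isolation criterion]\label{criterion}
The following are equivalent for $c\in\CO(G)$.
\begin{enumerate}[nosep,label=\alph*)]
\item $c$ is isolated.
\item The distance $d(x,y)$ is bounded over critical pairs.
\item Each $H(e)$ is a finite union of closed intervals; that is, $c$ has finite type and $\delta(c)=0$.
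\end{enumerate}
\end{proposition}

\begin{proof}
a) $\Rightarrow$ b). The bundle of Lemma \ref{pinch} has a nontrivial stabilizer, hence at least two completions. So if b) fails, no $U_R(c)$ is a singleton.

b) $\Rightarrow$ c). Let $r$ be a bound. If $(x,y)$ is not critical, some $w\in(x,y)$ is closer to the midpoint, so $d(x,w)$ and $d(w,y)$ are both less than $d(x,y)$. By induction,
\begin{equation}\label{chain}
\text{every }[x,y]\text{ contains an increasing chain }x=w_0,\dots,w_k=y\text{ with }d(w_i,w_{i+1})\le r.
\end{equation}
It follows that the first leaf after $x$, among the finitely many within distance $r$ of it, is an immediate successor of $x$. Predecessors exist in the same way.

Fix $e$, and let $Z$ be the finite set of leaves within distance $r$ of $e$. By \eqref{chain}, any interval with endpoints on opposite sides of $e$ meets $Z$. So the open interval between two consecutive points of $Z$ lies on one side of $e$. It is either empty or a closed interval, which proves c).

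c) $\Rightarrow$ a). Choose $R$ so that $X_v$ contains the endpoints of all blocks of $H(e)$ whenever $e$ begins or ends at $v$. Let $c'\in U_R(c)$. We claim that if $x$ lies in a block $[a,b]$ of $H(e)$, then $x$ also lies in the $c'$-interval from $a$ to $b$.

We induct on $d(t(e),x)$, the case $t(e)=x$ being trivial. Let $f$ follow $e$ toward $x$, and let $[a',b']\subset[a,b]$ be the block of $H(f)$ containing $x$. By induction, $x$ is in the $c'$-interval from $a'$ to $b'$. The two orders agree on $a,a',b',b\in X_{t(e)}$, which gives the claim.

Three distinct leaves lie in different directions from their median vertex $v$. They therefore lie in three disjoint blocks with endpoints in $X_v$. By the claim, both $c$ and $c'$ orient the triple as these blocks are arranged. So $c'=c$.
\end{proof}

\subsection{The derived set}

\begin{lemma}\label{flip}
Let $c$ be isolated, with $u$ as in Lemma \ref{finite type}. The order $c'$ obtained by reversing $c$ inside every coset of $L=\langle u\rangle$ is not isolated.
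\end{lemma}

\begin{proof}
Choose an edge $e$ on the axis of $u$ such that $u^n\in H(e)$ and $u^{-n}\in H(\bar e)$ for large $n$. For $c$, a final segment of $L$ lies in a block of $H(e)$. This block has a last element, so it extends beyond $L$. Hence $H(e)$ contains all cosets sufficiently close to $L$ on the right, and such cosets exist by Lemma \ref{finite type} iii). If $c'$ were isolated, the same argument would put these cosets in $H(\bar e)$, since $c$ and $c'$ induce the same order on $G/L$.
\end{proof}

\begin{proposition}\label{perfect}
The non-isolated points of $\CO(G)$ form a Cantor set.
\end{proposition}

\begin{proof}
This set is closed, and nonempty by Lemma \ref{flip}. We must show that it is perfect. Suppose that $c$ is the only non-isolated order in $U_R(c)$. By Proposition \ref{criterion}, it has critical pairs $(x,y)$ with $d(x,y)$ arbitrarily large.

Apply Lemma \ref{pinch} to such a pair, and let $L\ni x^{-1}y$ be the stabilizer of $p_{\id}$. Some completion differs from $c$ and so is isolated. By Lemma \ref{finite type} ii), $L$ is cyclic. By Lemma \ref{flip}, one of the two completions is not isolated, and so equals $c$. Thus $L$ is convex for $c$, and is generated by the $c$-successor $u$ of $\id$. In particular, $L$ does not depend on the pair.

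It follows that there are critical pairs $(\id,u^n)$ with $|n|$ arbitrarily large. Fix $g\notin L$ and put $j=\lfloor n/2\rfloor$. Since $u$ translates along an axis, both $u^j$ and $u^jg$ stay at bounded distance from the midpoint of $\id$ and $u^n$. The interval $(\id,u^n)$ contains $u^j$ if $n>1$, and contains $u^jg$ if $n<0$. So the pair is not critical for large $|n|$, a contradiction.
\end{proof}

\section{Circular orders on virtually free groups}

We now prove Theorem \ref{main}. We approximate an arbitrary order by one of finite type, compute the parity of $\delta$, and then remove the defects two orbits at a time.

\subsection{Ping-pong systems}

\begin{definition}
A \emph{ping-pong system} is a bundle with an equivariant family of sets $D(e)\subset S_{o(e)}$, each a nonempty finite union of disjoint nondegenerate closed intervals, such that:
\begin{enumerate}[nosep,label=(P\arabic*)]
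\item $D(e)\cap D(f)=\emptyset$ if $e\ne f$ have the same origin;
\item $\tau_e(D(e))$ is the closure of $S_{t(e)}\setminus D(\bar e)$;
\item $p_g\notin D(e)$ if $o(e)$ is the leaf $g$.
\end{enumerate}
A \emph{corner} at $v$ is a component of $S_v\setminus\bigcup_{o(e)=v}D(e)$. A \emph{crossing} of $e$, or of $\bar e$, is a boundary point of $D(e)$.
\end{definition}

View all these sets in the common circle $S$. If $f$ follows $e$, then $D(f)$ lies in the interior of $D(e)$, and so does every corner at $t(e)$. Hence a corner at $v$ lies in the interior of $D(e)$ for every edge $e$ pointing toward $v$. So corners are pairwise disjoint and contain no crossings. Moreover $p_g\in D(e)$ if and only if $g\in H(e)$. Thus a ping-pong system induces a circular order, and this order has finite type.

Each crossing of $e$ is the common endpoint of a corner at $o(e)$ and a corner at $t(e)$. Let $\sigma(\kappa)$ be the corner that begins where the corner $\kappa$ ends. Then $\sigma$ is an equivariant permutation of the corners. The group $G$ acts freely on the corners, with finitely many orbits.

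The cycles of $\sigma$ on this finite set of orbits are called \emph{colors}. A crossing has the color of the two corners that it joins. The corners containing leaves all have the same color, the \emph{main} one. Starting at a main crossing and applying $\sigma$ or $\sigma^{-1}$, we reach a leaf in finitely many steps. So a main crossing lies between two consecutive leaves.

\begin{lemma}[Parity]\label{parity}
The number $b$ of colors satisfies $b\equiv 1+b_1(G)\pmod 2$.
\end{lemma}

\begin{proof}
Identify a corner at $v$ with the interval of $\bigcup_{o(e)=v}D(e)$ on its left. Let $\alpha$ send each such interval to the next one at the same vertex. Let $\beta$ send an interval $I$ of $D(e)$ to the interval of $D(\bar e)$ that ends where $I$ begins. Then $\sigma=\beta\alpha$.

Suppose that there are $N$ orbits of intervals, and that $T/G$ has $V$ vertices and $E$ unoriented edges. On the orbits, $\alpha$ has $V$ cycles and $\beta$ has $E$ cycles. The cycles of $\beta$ have even length, so $N$ is even. Comparing signs of permutations gives $b\equiv V+E\equiv 1-b_1(G)$.
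\end{proof}

\begin{lemma}[Approximation]\label{approx}
Every $U_R(c)$ contains an order of finite type.
\end{lemma}

\begin{proof}
Start with a bundle inducing $c$. In each $S_v$ choose disjoint closed intervals around the points of $X_v$, equivariantly. For $g\in X_v$ with $g\neq v$, put the interval around $g$ into $D(e)$, where $e$ is the edge from $v$ toward $g$. Then (P1) and (P3) hold. A pin of $e$ is interior to $D(e)$ if it belongs to $H(e)$, and lies outside $D(e)$ otherwise.

Let $J$ be a sector of $e$. Count the boundary points of $D(e)$ in $J$, and those of $D(\bar e)$ in $\tau_e(J)$. Each number is odd exactly when the endpoints of $J$ are on opposite sides of $e$, so their difference is even. Both $J$ and $\tau_e(J)$ contain open intervals that miss all the intervals chosen so far in their circles. We can therefore add small intervals to $D(e)$ in $J$, or to $D(\bar e)$ in $\tau_e(J)$, until the numbers agree, while keeping (P1). This does not affect the count for any other edge.

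Do this equivariantly, for each orbit of sectors of unoriented edges. Then reglue each sector so that its boundary points are matched in order. Now (P2) holds, and we have a ping-pong system inducing an order in $U_R(c)$.
\end{proof}

\begin{lemma}[Colors and defects]\label{canonical}
Let $c$ have finite type.
\begin{enumerate}[nosep,label=\roman*)]
\item Every ping-pong system inducing $c$ has at least $1+\delta(c)$ colors.
\item Some system inducing $c$ has exactly $1+\delta(c)$ colors. In it, the intervals of $D(e)$ correspond to the blocks of $H(e)$, and a crossing is main exactly when the corresponding cut is a jump.
\end{enumerate}
Consequently, $\delta(c)\equiv b_1(G)\pmod 2$.
\end{lemma}

\begin{proof}
i) A defect $\gamma$ determines a maximal interval $Z_\gamma\subset S$ without leaves, which is closed and may be a point. Distinct defects give disjoint intervals. If $e$ separates $\gamma^-$ from $\gamma^+$, then $Z_\gamma$ contains a crossing of $e$. This crossing is not main, since $\gamma$ is not a jump. The corners in the $\sigma$-orbit through it, with their endpoints, form an interval without leaves, which must lie in $Z_\gamma$. So defects in different $G$-orbits give different non-main colors.

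ii) The blocks of the sets $H(e)$ with $o(e)=v$ are finitely many disjoint arcs. The group $G_v$ permutes them freely, because a finite group cannot act nontrivially on a linearly ordered set. Represent each block $P$ of $H(e)$ by a closed interval $I(e,P)$ in a circle $S_v$, disjointly, equivariantly and in the same cyclic order. Let $D(e)=\bigcup_P I(e,P)$. At a leaf $g$ there is one interval, and we put $p_g$ outside it.

The components of $S_{t(e)}\setminus D(\bar e)$ correspond to the blocks of $H(e)$. So we may choose the maps $\tau_e$, equivariantly, to send each $I(e,P)$ onto the closure of the corresponding component. This is a ping-pong system. If $f$ follows $e$ and $P'\subset P$ are blocks of $H(f)$ and $H(e)$, then $I(f,P')\subset I(e,P)$. Hence $p_g\in I(e,P)$ whenever $g\in P$. Looking at the median of three leaves shows that the induced order is $c$.

The corners at a non-leaf vertex $v$ correspond to the cuts $\gamma$ such that $v$ lies on the geodesic from $\gamma^-$ to $\gamma^+$. The map $\sigma$ keeps $\gamma$ and advances $v$ along that geodesic. The corner at a leaf joins the geodesics of the two adjacent jumps. So the jumps make up the main color, and the other $\sigma$-orbits correspond bijectively to the defects.

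The last statement follows from ii) and Lemma \ref{parity}.
\end{proof}

\subsection{Removing defects}\label{surgery sec}

We use two operations on ping-pong systems. The first changes only the domains.

Let $\kappa$ be a corner at $o(e)$, and let $I\subset\kappa$ be a nondegenerate closed interval containing no leaf. Add $I$ to $D(e)$, remove its interior from $D(\bar e)$, and do the same for all translates. We call this \emph{pushing a finger} from $\kappa$ across $e$. The result is a ping-pong system on the same bundle. The corner $\kappa$ has been replaced by three consecutive corners, the middle one at $t(e)$. So the colors are unchanged, and all the new corners and crossings have the color of $\kappa$.

The second operation changes the order.

\begin{lemma}[Merging three colors]\label{merge}
In a system inducing $c$, let $x_-,x,x_+$ be consecutive crossings of $e$, with $(x,x_+)\subset D(e)$. Suppose that $J=(x_-,x_+)$ contains no pin of $e$. Suppose also that $J$ contains a corner $\kappa$ at $o(e)$ and a corner $\kappa'$ at $t(e)$ such that $\kappa$, $x$ and $\kappa'$ have three different colors. Then some system with two fewer colors induces an order in $U_R(c)$.
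\end{lemma}

\begin{proof}
We have $\kappa\subset(x_-,x)$ and $\kappa'\subset(x,x_+)$. Choose intervals $[a_1,a_2]\subset\kappa$ and $[a_1',a_2']\subset\kappa'$ containing no leaf. Add the first to $D(e)\subset S_{o(e)}$ and the second to $D(\bar e)\subset S_{t(e)}$, equivariantly. In the two copies of $J$ we now have
\[D(e)\cap J=[a_1,a_2]\cup[x,x_+),\qquad D(\bar e)\cap J=(x_-,x]\cup[a_1',a_2'].\]
Reglue on $J$ by a homeomorphism with
\[a_1\mapsto x,\qquad a_2\mapsto a_1',\qquad x\mapsto a_2'.\]
This restores (P2), and gives a ping-pong system whose order lies in $U_R(c)$.

The corner $\kappa$ has split into a left part $\kappa_1$ and a right part $\kappa_2$, and $\kappa'$ has split into $\kappa_1'$ and $\kappa_2'$. Let $\lambda$ and $\lambda'$ be the old corners ending and beginning at $x$. The new permutation has
\[\kappa_1\mapsto\lambda',\qquad\lambda\mapsto\kappa_2',\qquad\kappa_1'\mapsto\kappa_2,\]
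and is otherwise unchanged modulo $G$. So the three cycles are replaced by the single cycle
\[\kappa_2\to\dots\to\kappa_1\to\lambda'\to\dots\to\lambda\to\kappa_2'\to\dots\to\kappa_1'\to\kappa_2.\qedhere\]
\end{proof}

\begin{proposition}\label{reduce}
If $c$ has finite type and $\delta(c)\geq2$, then every $U_R(c)$ contains an order $c'$ of finite type with $\delta(c')\le\delta(c)-2$.
\end{proposition}

\begin{proof}
Take the system of Lemma \ref{canonical} ii), which has at least three colors. Let $x$ be a non-main crossing of an edge $e$, oriented so that $D(e)$ lies to the right of $x$. Let $C$ be a color that is neither main nor that of $x$. We push fingers until Lemma \ref{merge} applies.

\smallskip\noindent\textit{Step 1: make the neighbors of $x$ main.}
The block to the left of $x$ has no last element, and the block to its right has no first element. So $x$ lies in an open interval $W$, bounded by leaves, that contains no pin of $e$, no other crossing of $e$, and leaves on both sides of $x$.

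On each side of $x$, take a corner in $W$ containing a leaf, and push fingers successively along the path to $e$ and across $e$. This creates crossings of $e$ in $W$ on both sides of $x$. Every crossing created, including the translates, is main. So the crossings $x_-$ and $x_+$ of $e$ adjacent to $x$ are now main, and $J=(x_-,x_+)$ lies in $W$.

\smallskip\noindent\textit{Step 2: $J$ contains a corner of color $C$.}
Remove from $S$ all corners of color $C$. The group permutes the components of what remains, so the leaves in the component of $p_{\id}$ form a convex subgroup. This subgroup contains the successor $u$ of $\id$, so it equals $\langle u\rangle$ by Lemma \ref{finite type}.

Following $\sigma$ from $x_-$, we reach a leaf $y$ without passing the non-main crossing $x$. Likewise there is a leaf $y'$ in $(x,x_+)$. If $J$ contained no corner of color $C$, it would lie in a single component, and so $y'=yu^n$ with $n>0$. But then every crossing between $y$ and $y'$ would be main, which is false for $x$.

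\smallskip\noindent\textit{Step 3: bring that corner to $e$.}
Among the corners of color $C$ in $J$, choose one whose vertex is nearest to $e$. If this vertex is not an endpoint of $e$, push a finger across the next edge toward $e$. A new crossing of $e$ in $J$ could come only from a translate of our corner lying in $J$ at an endpoint of $e$, and there is none by minimality. So $x_-,x,x_+$ remain consecutive, while the distance to $e$ has decreased. Repeating, we obtain a corner of color $C$ in $J$ at $o(e)$ or at $t(e)$.

\smallskip
The interval $J$ also contains a main corner at $o(e)$, beginning at $x_-$, and a main corner at $t(e)$, ending at $x_+$. So Lemma \ref{merge} applies. It gives a system with $\delta(c)-1$ colors inducing some $c'\in U_R(c)$. By Lemma \ref{canonical} i), $\delta(c')\le\delta(c)-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The non-isolated orders form a Cantor set by Proposition \ref{perfect}. An isolated order has finite type and $\delta=0$ by Proposition \ref{criterion}. So Lemma \ref{canonical} shows that there is none when $b_1(G)$ is odd.

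Let $b_1(G)$ be even, and let $U\subset\CO(G)$ be open and nonempty. By Lemma \ref{approx}, $U$ contains orders of finite type. Choose one, $c$, with $\delta(c)$ minimal. Proposition \ref{reduce} gives $\delta(c)\le1$, and $\delta(c)$ is even by Lemma \ref{canonical}. So $\delta(c)=0$, and $c$ is isolated by Proposition \ref{criterion}.
\end{proof}

\section{Applications to linear orders}\label{LO sec}

Let $\pi:\hat G\to G$ be a central extension with kernel $\langle z\rangle\cong\Z$. Let $\LO_z(\hat G)$ be the set of left orders for which $z$ is positive and $\langle z\rangle$ is \emph{cofinal}, meaning that every element lies between two powers of $z$. This set is open in $\LO(\hat G)$ \cite[Lemma 5.2]{MR}.

For such an order, each $g\in G$ has a unique lift $\hat g$ with $\id\le\hat g<z$. The order of these lifts defines a circular order on $G$, and the resulting map $\pi^*:\LO_z(\hat G)\to\CO(G)$ is continuous and locally injective \cite[\S5]{MR}. We need slightly more.

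\begin{lemma}\label{local homeo}
The map $\pi^*$ is a local homeomorphism.
\end{lemma}

\begin{proof}
We use the construction of Zheleva \cite{Zheleva}. For $c\in\CO(G)$, put $f_c(g,h)=1$ if $g,h\neq\id$ and either $gh=\id$ or $c(\id,gh,g)=1$, and put $f_c(g,h)=0$ otherwise. Let $E_c$ be the central extension $G\times\Z$ with product
\[(g,m)(h,n)=(gh,\,m+n+f_c(g,h)).\]
It has a left order whose non-negative elements are the $(g,n)$ with $n\ge0$. The orders in the fiber of $\pi^*$ over $c$ correspond bijectively to the isomorphisms of extensions $\hat G\to E_c$, by $\hat gz^n\mapsto(g,n)$.

Fix a finite presentation of $\hat G$ whose generators $s_i$ include $z$. An isomorphism of extensions is given by integers $n_i$ with $s_i\mapsto(\pi(s_i),n_i)$ and $z\mapsto(\id,1)$, subject only to the relations. The $n_i$ are locally constant functions of the left order. For fixed $n_i$, the validity of the relations depends on finitely many values of $f_c$. So the open set of orders with given $n_i$ maps bijectively onto an open subset of $\CO(G)$. The inverse is continuous, since the sign of each element also depends on finitely many values of $f_c$.
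\end{proof}

\begin{proof}[Proof of Corollary \ref{left}]
Replacing $z$ by $z^{-1}$ if necessary, we may work in $\LO_z(\hat G)$. Density and absence of isolated orders follow from Theorem \ref{main} and Lemma \ref{local homeo}.

If $<$ is isolated, then so is $\pi^*(<)$, and this order satisfies \eqref{chain} for some $r$. Lifting a chain from $\id$ to $g$ writes $\hat g$ as a product of elements $\hat h$ with $0<d(\id,h)\le r$. These finitely many elements and $z$ generate the positive cone. This proves i).

If $b_1(G)=0$, then $T/G$ is a tree, so $G$ is generated by elements of finite order. Thus $\hat G$ is generated by elements that have a nonzero power in $\langle z\rangle$. For any left order, the elements lying between powers of $z$ form a convex subgroup, and convex subgroups are closed under taking roots. So $\langle z\rangle$ is cofinal in every left order.

Hence $\LO(\hat G)$ is locally homeomorphic to $\CO(G)$, so its isolated points are dense and its derived set is perfect. The derived set is nonempty, because a left-orderable group with finitely many left orders is solvable, by Tararin's theorem (see \cite{GOD}). So $\LO(\hat G)\cong\mathcal P$. Finally, the group $\langle a,b\mid a^p=b^q\rangle$ of a nontrivial torus knot is a left-orderable central extension of $\Z/p*\Z/q$, and $(p,q)=(2,3)$ gives $B_3$.
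\end{proof}

\section{Prescribing an open set of orders}

Here we prove Theorem \ref{universal}. We encode $Y$ as the set of invariant orders on a module over a free group, and use an isolated order on $F_4\times\Z$ to make this set open. The first step is a simple case of the idea behind Craven's theorem that every Boolean space is the space of orderings of a field \cite{Craven}.

We may assume that $Y$ is a closed subset of $\{0,1\}^{\N}$. We construct number fields $\Q=K_0\subset K_1\subset\cdots$, with the real embeddings of $K_n$ labeled by distinct binary words of length $n$. By weak approximation, choose $a_n\in K_n$ that is positive under exactly those real embeddings whose label is a prefix of a point of $Y$. Multiplying by a rational prime if necessary, we may assume that $a_n$ is not a square. Let $K_{n+1}=K_n(\sqrt{a_n})$. If the embedding $w$ has real extensions, label them $w0$ and $w1$ according to the sign of $\sqrt{a_n}$.

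The real embeddings of $K=\bigcup K_n$ are then the points $y\in Y$. For each $a\in K$, the function $y\mapsto y(a)$ is locally constant, and the signs of these functions separate the points of $Y$.

Let $M$ be the multiplicative group of elements that are positive under every $y$. For any $a\in K$ we have $n\pm a\in M$ for large integers $n$. In particular, $M$ generates $K$ additively.

Let $V=\bigoplus_{n\in\Z}Kv_n$, and list $M$ as $(m_n)_{n\in\Z}$. Let the generators $t,q,h,s$ of $F_4$ act $K$-linearly on $V$ by
\[tv_n=v_{n+1},\qquad qv_n=m_nv_n,\qquad hv_0=v_0+v_{-1},\quad hv_n=v_n\ \ (n\ne0),\qquad sv_n=2v_n.\]
For $y\in Y$, let $<_y$ be the order on $V$ in which a vector is positive if $y$ sends its nonzero coefficient of highest index to a positive number.

\begin{lemma}\label{module}
The only $F_4$-invariant subgroups of $V$ are $0$ and $V$. The $F_4$-invariant orders on the additive group $V$ with $v_0>0$ are exactly the orders $<_y$.
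\end{lemma}

\begin{proof}
After applying a power of $t$, a nonzero invariant subgroup contains a vector $v$ whose $v_0$-coefficient $k$ is nonzero. So it contains $hv-v=kv_{-1}$. Using $t$ and $q$, it contains $Mkv_n$ for all $n$, and therefore all of $V$.

Each $<_y$ is invariant. Conversely, take an invariant order with $v_0>0$, and restrict it to $Kv_0\cong K$. The restriction is invariant under $M$, since $t^{-n}qt^n$ acts there as $m_n$. So $M$ consists of positive elements, and every element of $K$ lies between two integers. Hence there is a unique additive, weakly increasing map $\varphi:K\to\R$ with $\varphi(1)=1$.

For $m\in M$ we have $\varphi(m)>0$, because $m-1/n\in M$ for large $n$. By uniqueness, $\varphi(ma)/\varphi(m)=\varphi(a)$ for all $a$. Since $M$ generates $K$ additively, $\varphi$ is a field embedding, say $y$. So the order on $Kv_0$, and by $t$-invariance on every $Kv_n$, is the Archimedean order given by $y$.

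If $kv_0>0$, then $h^j(kv_0)=kv_0+jkv_{-1}>0$ for all $j\in\Z$. So $kv_0$ exceeds every element of $Kv_{-1}$. By $t$-invariance and induction, positive elements of $Kv_n$ exceed all of $\bigoplus_{i<n}Kv_i$. Thus the order is $<_y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Let $A=F_4\times\langle z\rangle$, and let $\Gamma=V\rtimes A$, where $z$ acts trivially. By Lemma \ref{module}, $\Gamma$ is generated by $v_0$ and the five generators of $A$. From now on we write $V$ multiplicatively, so that $svs^{-1}=v^2$ for $v\in V$.

By Corollary \ref{left}, there is an isolated left order $<_A$ on $A$ with $z$ positive and $\langle z\rangle$ cofinal. The set
\[U=\{{<}\in\LO(\Gamma):\ {<}\text{ restricts to }{<_A}\text{ and }v_0>z\}\]
is open and closed in $\LO(\Gamma)$.

\smallskip\noindent\textit{Step 1: $U$ is homeomorphic to $Y$.}
Take an order in $U$. Since $z$ is central, the elements lying between powers of $z$ form a convex subgroup. It contains $A$, so by Lemma \ref{module} it is $A$ or $\Gamma$. If it were $\Gamma$, then for some $N$ and all $k\geq 1$ we would have
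\[z^{2^k}<v_0^{2^k}=s^kv_0s^{-k}<z^{(2k+1)N},\]
which is absurd. So $A$ is convex.

The order therefore descends to a $\Gamma$-invariant order on $\Gamma/A\cong V$ in which $v_0$ is positive. By Lemma \ref{module}, this is some $<_y$. Thus an element $va$, with $v\in V$ and $a\in A$, is positive exactly when $v>_y\id$, or $v=\id$ and $a>_A\id$. Conversely, this rule defines an order in $U$ for every $y$. We obtain a continuous bijection $Y\to U$, which is a homeomorphism by compactness.

\smallskip\noindent\textit{Step 2: $U$ is open and closed in $\CO(\Gamma)$.}
Let $O$ be the set of $c\in\CO(\Gamma)$ such that $c(v_0^{-1},g,v_0)=1$ for all $g\in\{\id,t,q,h,s,z\}$. This set is open and closed, and contains $U$. It suffices to show that $O\subset\LO(\Gamma)$.

Take the dynamical realization of $c\in O$, with basepoint $x_0$. Every $v\in V$ is conjugate to its square, so it has rotation number zero, and hence a fixed point. The abelian group $V$ preserves a probability measure, whose support must then be fixed pointwise. So the fixed set of $V$ is nonempty. It is $\Gamma$-invariant and does not contain $x_0$.

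Let $I$ be the component of its complement that contains $x_0$. The interval from $v_0^{-1}x_0$ to $v_0x_0$ passes through $x_0$, so it lies in $I$. By the definition of $O$, each generator of $A$ sends $x_0$ into $I$, and so preserves $I$. Thus $\Gamma$ preserves $I$, and $c$ is a left order.
\end{proof}

\section{Further questions}

Theorem \ref{universal} is a local statement. We have not described the orders on $\Gamma$ outside $U$, and our groups are not claimed to be finitely presented.

\begin{question}
Is there a finitely presented group whose space of left or circular orders has a derived set that is neither empty nor a Cantor set?
\end{question}

Our proof of density depends on the action on a tree with finite stabilizers, and so does not reach braid groups on more than three strands.

\begin{question}
Are the isolated orders dense in $\LO(B_n)$ for $n\ge4$?
\end{question}

\begin{thebibliography}{99}

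\bibitem{AAMMT} J. Alonso, S. \'Alvarez, D. Malicet, C. Meni\~no Cot\'on, M. Triestino,
\textit{Ping-pong partitions and locally discrete groups of real-analytic circle diffeomorphisms, I: Construction}. J. Comb. Algebra 8 (2024).

\bibitem{BS} H. Baik, E. Samperton,
\textit{Spaces of invariant circular orders of groups}. arXiv:1508.02661.

\bibitem{Calegari} D. Calegari,
\textit{Circular groups, planar groups, and the Euler class}. Geom. Topol. Monogr. 7 (2004), 431--491.

\bibitem{CMR} A. Clay, K. Mann, C. Rivas,
\textit{On the number of circular orders on a group}. arXiv:1704.06242.

\bibitem{CR} A. Clay, T. Reimer,
\textit{Dense orderings in the space of left-orderings of a group}. Canad. Math. Bull. 63 (2020), 393--404.

\bibitem{Craven} T. Craven,
\textit{The Boolean space of orderings of a field}. Trans. Amer. Math. Soc. 209 (1975), 225--235.

\bibitem{GOD} B. Deroin, A. Navas, C. Rivas,
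\textit{Groups, Orders, and Dynamics}. arXiv:1408.5805.

\bibitem{JM} C. Jibiki, S. Maruyama,
\textit{Isolated circular orders on free products of cyclic groups}. arXiv:2410.16932.

\bibitem{KPS} A. Karrass, A. Pietrowski, D. Solitar,
\textit{Finite and infinite cyclic extensions of free groups}. J. Austral. Math. Soc. 16 (1973), 458--466.

\bibitem{Kazmi} W. Kazmi,
\textit{Space of orders with finite Cantor--Bendixson rank}. arXiv:2305.07200.

\bibitem{MMRT} D. Malicet, K. Mann, C. Rivas, M. Triestino,
\textit{Ping-pong configurations and circular orders on free groups}. Groups Geom. Dyn. 13 (2019), 1195--1218.

\bibitem{MR} K. Mann, C. Rivas,
\textit{Group orderings, dynamics, and rigidity}. Ann. Inst. Fourier 68 (2018), 1399--1445. Numbering as in arXiv:1607.00054.

\bibitem{Mat1} S. Matsumoto,
\textit{Dynamics of isolated left orders}. arXiv:1701.05987.

\bibitem{Mat2} S. Matsumoto,
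\textit{Isolated circular orders of $\PSL(2,\Z)$}. arXiv:1711.09209.

\bibitem{Pel} A. Pe\l czy\'nski,
\textit{A remark on spaces $2^X$ for zero-dimensional $X$}. Bull. Acad. Polon. Sci. 13 (1965), 85--89.

\bibitem{Su} H. L. Su,
\textit{Finitely generated positive cones in $F_n\times\Z$}. arXiv:2608.31103.

\bibitem{Zheleva} S. D. Zheleva,
\textit{Cyclically ordered groups}. Siberian Math. J. 17 (1976), 773--777.

\end{thebibliography}
\end{document}
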